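\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=28mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\def\RN{\mathbb{R}^N}
\def\e{\varepsilon}
\def\Lul{L^1_{\rm ul}}
\def\cLul{\mathcal{L}^1_{\rm ul}}
\def\calF{\mathcal{F}}
\def\hJ{\hat J}
\def\tJ{\tilde J}
\def\tj{\tilde\jmath}
\def\tQ{\tilde Q}
\def\bg{\bar g}
\def\bu{\bar u}

\begin{document}

\title[Fractional semilinear heat equations]{Necessary and sufficient integrability conditions\\ for fractional semilinear heat equations\\ with nondecreasing nonlinearities}
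\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be any continuous nondecreasing nonlinearity and let $J$ be any continuous nondecreasing function. For $0<\theta<2$ we give an explicit necessary and sufficient condition on $(f,J)$ under which $\partial_tu+(-\Delta)^{\theta/2}u=f(u)$ has a local-in-time solution for every initial function $\phi\ge0$ with $J(\phi)$ uniformly locally integrable. For $\theta=2$ the same criterion holds under a mild condition on $J$, and it is false without one. This removes the convexity and limit hypotheses from the theorems of Giraudon and Miyamoto. For all $f$ and all $0<\theta\le2$ we also show that solvability for a radially nonincreasing initial function is equivalent, up to a universal dilation, to solvability of a scalar Volterra equation, and we determine exactly when a dilation-critical singularity exists.
\end{abstract}
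\maketitle

\section{Introduction and main results}
This paper deals with the local-in-time solvability of
\begin{equation}\label{P}
\begin{cases}
\partial_tu+(-\Delta)^{\theta/2}u=f(u) & \text{in }\RN\times(0,T),\\
u(x,0)=\phi(x) & \text{in }\RN,
\end{cases}
\end{equation}
where $N\ge1$, $0<\theta\le2$ and $\phi\ge0$ is measurable. The only standing hypothesis is
\begin{equation}\label{F0}
f\in C[0,\infty)\text{ is nonnegative and nondecreasing.}\tag{F0}
\end{equation}
We write
\[
d:=\frac N\theta,\qquad \gamma:=1+\frac\theta N,\qquad F(u):=\int_u^\infty\frac{ds}{f(s)}.
\]
The space $\Lul$ consists of the functions with $\|w\|_{\rm ul}:=\sup_y\int_{|x-y|<1}|w|\,dx<\infty$, and $\cLul$ is the closure in $\Lul$ of the bounded uniformly continuous functions. Let $S(t)$ be convolution with the fundamental solution $G(\cdot,t)$ of $\partial_t+(-\Delta)^{\theta/2}$.

\begin{definition}
Problem (\ref{P}) is \emph{solvable} for $\phi$ if there are $T>0$ and a measurable $u\ge0$ such that, almost everywhere in $\RN\times(0,T)$,
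\[
\infty>u(t)=\calF[u](t):=S(t)\phi+\int_0^tS(t-s)f(u(s))\,ds.
\]
Given a function $J$, we say that $E(J)$ holds if (\ref{P}) is solvable for every $\phi\ge0$ with $J(\phi)\in\Lul$. We say that $\mathcal E(J)$ holds if it is solvable for every $\phi\ge0$ with $J(\phi)\in\cLul$.
\end{definition}

For $f(u)=u^p$ the critical Lebesgue exponent was found by Weissler~\cite{W80}. Fujishima--Ioku~\cite{FI18} discovered that, for $\theta=2$ and more general $f$, the role of the Lebesgue scale is played by the functions $J=F^{-r}$. Giraudon--Miyamoto carried this over to the fractional equation.

\begin{proposition}[{\cite[Theorems 1.4 and 1.6]{GM}}]\label{GMprop}
Assume that $f\in C^1(0,\infty)$, that $f>0$ and $F<\infty$ on $(0,\infty)$, and that $q:=\lim_{u\to\infty}f'(u)F(u)$ exists.\\
(i) Let $r>d$. Then $E(F^{-r})$ holds if $r>q-1>0$. When $f'F\le q$ for large $u$, it also holds if $r=q-1$, or if $q=1$ and $f$ is convex for large $u$.\\
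(ii) If $0<r<d$ and $f$ is convex, then $E(F^{-r})$ fails.
\end{proposition}

Later work has sharpened this result for regularly behaved $f$. Assuming that $q$ exists, Miyamoto--Suzuki~\cite{MS21,MS24} treated the critical case $r=d>q-1$ and obtained results in the doubly critical case $r=d=q-1$. Fujishima--Hisa--Ishige--Laister found the optimal singularities of $\phi$ when $f(u)\asymp u^p(\log u)^\beta$ \cite{FHIL23}, and when $f$ is convex and $q<1+d$ \cite{FHIL24}. For powers see \cite{HI18,IIK25}. Fujishima--Hisa--Laister~\cite{FHL} gave a sufficient condition for well-posedness in Orlicz spaces when $\theta=2$, and showed that it is sharp for a class of rapidly growing convex $f$. For convex $f$ there is also the duality criterion of Baras--Pierre~\cite{BP85}.

Under (\ref{F0}) alone, the characterizations known to us concern Lebesgue spaces. They are due to Laister--Robinson--Sier\.z\c{e}ga--Vidal-L\'opez~\cite{LRSV16} for $\theta=2$ and to Li~\cite{L17} for $1<\theta<2$. The same question for a general class of initial functions is Problem~(B) of \cite{MS21}. We answer it for the classes defined by a function $J$ such that
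\begin{equation}\label{J}
J\in C[0,\infty)\text{ is nonnegative and nondecreasing, and }\liminf_{u\to\infty}J(u)/u>0.\tag{J}
\end{equation}
The last requirement is no restriction. If it fails, then some $\phi\notin L^1_{\rm loc}$ satisfies $J(\phi)\in\cLul$, so that $E(J)$ and $\mathcal E(J)$ both fail.

Let $\hJ$ be the greatest convex minorant of $J$, and let $j$ be its right derivative. Put
\[
P(u):=\int_0^uj(s)^{\frac1{d+1}}ds,\qquad \ell(u):=\frac{f(u)}{P(u)^\gamma},\qquad h^+:=\sup\{u:\ j(u)\le2j(h)\}\le\infty,
\]
and define two numbers in $[0,\infty]$ by
\[
Q:=\limsup_{h\to\infty}\Big\{\ell(h)+\int_h^{h^+}\ell\,\frac{dP}{P}\Big\},\qquad
\tQ:=\limsup_{h\to\infty}\ j(h)\int_h^\infty\frac{f(u)j(u)}{\hJ(u)^{\gamma+1}}\,du.
\]
We sometimes use the condition
\begin{equation}\label{R}
\text{for large $u$, $J$ is $C^1$ and $J^{-\delta}$ is convex, for some }\delta\in(0,\theta/N).\tag{R}
\end{equation}
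It holds for $u^r$, $u\log^\alpha(e+u)$, $\exp(u^p)$ and iterated exponentials.

\begin{theorem}[{\bf General integrability conditions}]\label{A}
Assume (\ref{F0}) and (\ref{J}). If $\theta=2$, assume also (\ref{R}). Then the following hold:\\
(i) $E(J)$ holds if and only if $Q=0$.\\
(ii) $\mathcal E(J)$ holds if and only if $Q<\infty$.\\
(iii) Whenever (\ref{R}) holds, $Q$ may be replaced by $\tQ$ in (i) and (ii).
\end{theorem}

\begin{remark}
(i) The ``only if'' parts of (i) and (ii) do not use (\ref{R}), even when $\theta=2$. On the other hand, (ii) is false for $\theta=2$ without (\ref{R}). See Proposition~\ref{counter}.\\
(ii) The solutions that we construct are bounded for small $t>0$. In the nonexistence results the minimal solution is infinite at every point of $\RN\times(0,\infty)$.
\end{remark}

For the functions $F^{-r}$ we obtain the following form of Proposition~\ref{GMprop}. Neither the convexity of $f$ nor the existence of $q$ is assumed.

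\begin{corollary}\label{B}
Assume (\ref{F0}), and that $f>0$ and $F<\infty$ on $(0,\infty)$. Let $0<\theta\le2$.\\
(i) (Subcritical case) Let $r>d$. Then $E(F^{-r})$ holds if and only if $J=F^{-r}$ satisfies (\ref{J}) and $\tQ=0$. It holds in particular if $F^{-r}$ is convex for large $u$, which for $f\in C^1$ means $f'F\le1+r$.\\
(ii) (Critical case) $\mathcal E(F^{-d})$ holds if
\begin{equation}\label{H}
\limsup_{h\to\infty}\frac1{f(h)F(h)^{d+1}}\int_h^\infty F(u)^d\,du<\infty.
\end{equation}
If $f\in C^1(0,\infty)$ and $\liminf_{u\to\infty}f'F>0$, then (\ref{H}) is also necessary, and $E(F^{-d})$ fails. If $q$ exists, then (\ref{H}) is equivalent to $q<1+d$.\\
(iii) (Supercritical case) If $0<r<d$, then $\mathcal E(F^{-r})$ fails, and hence so does $E(F^{-r})$.
\end{corollary}

The second theorem concerns individual initial functions. We call $\psi\in L^1_{\rm loc}(\RN)$ a \emph{profile} if it is nonnegative, radial and nonincreasing in $|x|$. We write $\phi\prec\psi$ if $\int_E\phi\le\int_{E^*}\psi$ for every measurable subset $E$ of a ball of radius one, where $E^*$ is the ball centered at $0$ with $|E^*|=|E|$. For instance, $\phi\prec\psi$ if $\psi$ is the symmetric decreasing rearrangement of $\phi$. To a profile $\psi$ and $\lambda>0$ we attach the scalar equation
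\begin{equation}\label{V}
v(t)=m(t)+\lambda\int_0^t\Big(\frac st\Big)^df(v(s))\,ds,\qquad m(t):=[S(t)\psi](0).
\end{equation}

\begin{theorem}[{\bf Reduction to a scalar equation}]\label{C}
Let $0<\theta\le2$. There are $\lambda_0,\lambda_1>0$, depending only on $N$ and $\theta$, such that the following hold for every $f$ satisfying (\ref{F0}) and every profile $\psi$:\\
(i) (Existence) If (\ref{V}) with $\lambda=\lambda_1$ has a finite solution on some interval $(0,T)$, then (\ref{P}) is solvable for every $\phi\prec\psi$.\\
(ii) (Nonexistence) If (\ref{V}) with $\lambda=\lambda_0$ has no such solution, then (\ref{P}) is not solvable for $\psi$.
\end{theorem}

Replacing $\psi$ by $\psi(\cdot/\mu)$ amounts to replacing $\lambda$ by $\mu^\theta\lambda$. Thus (i) and (ii) differ only by a fixed dilation. Following \cite{FHIL24}, we call a profile $\psi$ a \emph{dilation-critical singularity} if (\ref{P}) is solvable for $\psi(\cdot/\mu)$ when $0<\mu<1$ and is not solvable when $\mu>1$. Such profiles were found in \cite{FHIL24} for convex $f$ with $q<1+d$.

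\begin{theorem}[{\bf Critical singularities}]\label{D}
Let $0<\theta\le2$ and assume (\ref{F0}). A dilation-critical singularity exists if and only if $\int_1^\infty f(u)u^{-2-\theta/N}du=\infty$.
\end{theorem}

We now describe the methods and their origins. For convex $f$, equations of the type (\ref{V}) arise as lower bounds through Jensen's inequality; see \cite{S75,HI18,LS21} and \cite[Theorem~3.1]{FHIL23}. We obtain the lower bound without convexity, and we show that (\ref{V}) also gives an upper bound. Since $f(2u)/f(u)$ may be unbounded, no constant factor can be lost inside $f$. All errors must be absorbed by rescaling time in $m$.

For $\theta<2$ we also use a supersolution of the form $\tJ^{-1}(S(t)\tJ(\phi)+c_1t)$. Related functions appear in \cite{RS13,GM,MS21,FHIL24}. Here the source term is dominated pointwise by the remainder in the C\'ordoba--C\'ordoba inequality~\cite{CC04}. The idea of bounding that remainder from below comes from Constantin--Vicol~\cite{CV12}.

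Section~2 contains examples and tools. Sections~3 and~4 treat existence and nonexistence, and together they prove Theorems~\ref{A} and~\ref{C}. Section~5 contains the proofs of Corollary~\ref{B} and Theorem~\ref{D}, and the counterexample for $\theta=2$. Section~6 states what remains open.

\section{Examples and preliminaries}
\subsection{Examples}
\begin{example}
(i) Assume (\ref{R}), and that $J^{1-\eta}$ is convex for large $u$ for some $\eta\in(0,1)$. Then $\tQ$ is comparable to $\limsup_{u\to\infty}fJ'/J^\gamma$. This follows from the monotonicity of $f$ and from $J'(u)\ge J'(h)(J(u)/J(h))^\eta$ for large $u\ge h$. Hence $\mathcal E(\exp(u^p))$ holds if and only if $f(u)=O(u^{1-p}\exp(u^p/d))$. For $r>1$, $\mathcal E(u^r)$ holds if and only if $f(u)=O(u^{1+r/d})$. For $E$, replace $O$ by $o$. When $r>1$ and the growth condition fails, \cite{LRSV16} excludes solutions bounded in $L^r$ and asks in its Section~3 about a stronger form of blow-up. On $\RN$, Theorem~\ref{A} excludes all integral solutions.\\
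(ii) $E(u)$ and $\mathcal E(u)$ are both equivalent to $\int_1^\infty f(u)u^{-\gamma-1}du<\infty$.\\
(iii) Let $f(u)=u^\gamma\log^\beta(e+u)$ with $\beta>-1$, and let $\alpha\ge0$. Then $\mathcal E(u\log^\alpha(e+u))$ holds if and only if $\alpha\ge d(\beta+1)$, in agreement with \cite{MS21}.\\
(iv) Let $f>0$ and $f(u)=u^{p+\sin\log\log u}$ for large $u$, where $p>\gamma+\sqrt2$. The limit $q$ does not exist. Since $|uf'/f-p|\le\sqrt2$, we have $F\asymp u/f$ and (\ref{H}) holds. Thus $\mathcal E(F^{-r})$ holds if and only if $r\ge d$.
\end{example}

\subsection{Fundamental solution}
In Sections 2--4, $c$ and $C$ are positive constants depending only on $N$ and $\theta$. We index balls by time: $B_\tau:=\{|x|^\theta<\tau\}$, so that $|B_\tau|=\omega\tau^d$ with $\omega:=|B_1|$.

We use the following standard facts; see \cite{S75} or \cite[Section~2]{FHIL23}. We have $G(x,t)=t^{-d}K(t^{-1/\theta}|x|)$, where $K$ is positive, continuous and nonincreasing, $\int G\,dx=1$, and $K(r)\le C(1+r)^{-N-\theta}$. If $\theta<2$, then also $K(r)\ge c(1+r)^{-N-\theta}$. If $\theta=2$, then $K$ is Gaussian.

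Put $g(\sigma):=\int_{B_1}G(x,\sigma)\,dx$ and $\bg:=1-g$, with $g(0)=1$ and $g(\infty)=0$. Every profile can be written as $\psi=\int_0^\infty\chi_{B_{\tau(b)}}db$ with $\tau:(0,\infty)\to[0,\infty]$ nonincreasing, and then
\begin{equation}\label{m}
m(t)=\int_0^\infty g\big(t/\tau(b)\big)\,db.
\end{equation}
The function $m$ is finite, continuous and nonincreasing on $(0,\infty)$.

\begin{lemma}\label{kernel}
There are $c_0,\e_0\in(0,1/2]$ and $L_0\ge1$, depending only on $N$ and $\theta$, such that:\\
(i) $c_0\min\{1,\sigma^{-d}\}\le g(\sigma)$ and $\bg(\sigma)\le C\sigma$ for $\sigma>0$.\\
(ii) $\bg(\sigma)\le C(\sigma/\sigma')\bg(\sigma')$ for $0<\sigma\le\sigma'\le1$.\\
(iii) $g(\sigma)-g(2\sigma)\ge\e_0\,g(\sigma)\bg(\sigma)$ for $\sigma>0$.\\
(iv) $S(t)\psi\ge m(L_0t)$ on $B_t$ for every profile $\psi$ and $t>0$.
\end{lemma}
\begin{proof}
We have $\bg'(\sigma)=d\omega\sigma^{-d-1}K(\sigma^{-1/\theta})$. For $\sigma\ge1$ this is comparable to $\sigma^{-d-1}$, which gives (i) and (iii) in that range. On $(0,2]$ it is comparable to $1$ if $\theta<2$. If $\theta=2$, it is positive, continuous and increasing near $0$. In both cases $\bg'(\sigma)\le C\bg'(\sigma')$ for $0<\sigma\le\sigma'\le2$. Integration gives (ii), and (i) and (iii) for $\sigma\le1$.

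By (\ref{m}) and scaling, it suffices to prove (iv) for $t=1$ and $\psi=\chi_{B_\tau}$. Let $|x|<1$. If $\tau\ge2^\theta$, then $x-B_\tau\supset B_{\tau/2^\theta}$, so $S(1)\psi(x)\ge g(2^\theta/\tau)$. Otherwise $S(1)\psi(x)\ge K(3)|B_\tau|$, while $m(L_0)\le L_0^{-d}K(0)|B_\tau|$. A large $L_0$ serves in both cases.
\end{proof}

For measurable $w\ge0$ and $0<\rho\le1$, let $[w]_\rho$ be the supremum of $|E|^{-1}\int_Ew$ over all subsets $E$ of balls of radius one with $|E|=|B_\rho|$. Let $[w]_0:=\|w\|_\infty$. Then $[w]_\rho$ is subadditive in $w$ and nonincreasing in $\rho$, and $\rho^d[w]_\rho$ is nondecreasing in $\rho$. We set $f(\infty):=\sup f$.

\begin{lemma}\label{avg}
Let $t>0$, $\rho\ge0$, $t+\rho\le1$ and $0<R\le1$. Then
\[
[S(t)w]_\rho\le C[w]_{t+\rho},\qquad [f(w)]_R\le\frac d{R^d}\int_0^Rf([w]_r)\,r^{d-1}dr.
\]
\end{lemma}
\begin{proof}
Translation invariance gives $[S(t)w]_\rho\le[w]_\rho$. Covering $\RN$ by translates of $B_t$ and using the decay of $K$, we get $\|S(t)w\|_\infty\le C[w]_t$. Since $[w]_{\max\{t,\rho\}}\le2^d[w]_{t+\rho}$, the first inequality follows. If $w^*$ is the decreasing rearrangement of $w$ restricted to a unit ball, then $w^*(|B_r|)\le[w]_r$. This gives the second inequality.
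\end{proof}

\subsection{Preliminaries}
We use monotone iteration as in \cite{RS13}. The functions $u_0:=S(t)\phi$ and $u_{n+1}:=\calF[u_n]$ increase at every point to the \emph{minimal solution} $u_\phi$, which takes values in $[0,\infty]$. Every solution dominates $u_\phi$ almost everywhere. Hence (\ref{P}) is solvable exactly when $u_\phi$ is finite almost everywhere in some strip $\RN\times(0,T)$. The function $u_\phi$ is monotone in $\phi$, and
\begin{equation}\label{semi}
u_{\min\{\phi,n\}}\uparrow u_\phi,\qquad u_\phi(t)\ge S(t-s)u_\phi(s)\quad(0<s<t).
\end{equation}
Solvability is immediate if $\phi$ is bounded, or if $f$ is bounded and $\phi\in\Lul$.

In the same way (\ref{V}) has a minimal solution $v_\lambda:(0,\infty)\to[0,\infty]$. If $v_\lambda(t)<\infty$, then $v_\lambda$ is finite and continuous on $(0,t]$. Since $K$ is nonincreasing,
\begin{equation}\label{mono}
\text{$m$ and $v_\lambda$ increase if $\textstyle\int_{B_\tau}\psi$ is increased for every $\tau$.}
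\end{equation}

Call $J$ \emph{normalized} if it is convex, $J(0)=0$ and $j(0)>0$. Given $J$ satisfying (\ref{J}), choose $a_0$ with $j(a_0)>0$ and put $J_0(u):=\int_0^u\max\{j(s),j(a_0)\}\,ds$. Then $J_0$ is normalized and $J_0-\hJ$ is bounded. For large $u$, passing to $J_0$ changes $\hJ$ and $P$ only by additive constants, so $Q$ and $\tQ$ are unchanged. Finally put
\[
e_J(\phi):=\lim_{A\to\infty}\|(J(\phi)-A)_+\|_{\rm ul}.
\]
This is finite if $J(\phi)\in\Lul$ and zero if $J(\phi)\in\cLul$. Moreover $e_{J_0}\le e_J$.

\begin{lemma}\label{block}
Let $j(a)>0$, and let $\xi\ge0$ satisfy $\int_h^{h^+}\xi\le M$ for all $h\ge a$. Then $\int_a^uj\xi\le4Mj(u)$ and $\int_u^\infty\xi/j\le2M/j(u)$ for $u\ge a$.
\end{lemma}
\begin{proof}
Start from $h_0=a$ or $h_0=u$, and put $h_{k+1}:=h_k^+$, stopping if this is infinite. Then $j(h_k)\le j\le2j(h_k)$ on $[h_k,h_{k+1})$, and $j(h_{k+1})\ge2j(h_k)$ by right continuity. It remains to sum a geometric series.
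\end{proof}

\begin{lemma}\label{QQ}
Under (\ref{J}) we have $Q\le C\tQ$. Under (\ref{J}) and (\ref{R}) we also have $\tQ\le C_\delta Q$.
\end{lemma}
\begin{proof}
Note that $1/\gamma=d/(d+1)$. For large $u$ we have $\hJ\le2j^{1/\gamma}P$, so $\ell\le Cfj\hJ^{-\gamma}$ and $P'/P\le2j/\hJ$. By the monotonicity of $f$,
\begin{equation}\label{point}
f(h)\hJ(h)^{-\gamma}\le\gamma\int_h^\infty fj\hJ^{-\gamma-1}du.
\end{equation}
Since $j\le2j(h)$ on $[h,h^+)$, these inequalities give $Q\le C\tQ$.

Assume (\ref{R}). Then $J'J^{-1-\delta}$ is nonincreasing on some $[a,\infty)$ with $j(a)\hJ(a)>0$. The same is true of $j\hJ^{-1-\delta}$, because $j=J'$ where $\hJ=J$, and $\hJ$ is affine on each component of $\{\hJ<J\}$. Since $1+\delta<\gamma$,
\[
P(u)-P(a)=\int_a^uj^{-1/\gamma}d\hJ\le\big(j(u)\hJ(u)^{-1-\delta}\big)^{-1/\gamma}\int_a^u\hJ^{-(1+\delta)/\gamma}d\hJ\le C_\delta\,j(u)^{-1/\gamma}\hJ(u).
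\]
Therefore $fj\hJ^{-\gamma-1}\le C_\delta\,\ell P'/(jP)$ for large $u$. Now apply Lemma~\ref{block} with $\xi=\ell P'/P$.
\end{proof}

\section{Existence}
\subsection{An upper bound by the scalar equation}
\begin{lemma}\label{upper}
There are $\kappa\in(0,1/4]$ and $\Lambda>0$, depending only on $N$ and $\theta$, with the following property. Let $\phi\prec\psi$, $a\ge\|\phi\|_{\rm ul}$ and $0<T\le1$. Suppose that a nonnegative $z\in C(0,T]$ satisfies
\begin{equation}\label{z}
z(s)\ge\Lambda\int_0^s\Big(\frac rs\Big)^d\{f(V(r))+a\}\,dr,\qquad V(s):=m(\kappa s)+z(s),
\end{equation}
for $0<s\le T$. Then $\|u_\phi(t)\|_\infty\le V(t)$ for $0<t\le T$.
\end{lemma}
\begin{proof}
With $\tau=\tau(b)$ as in (\ref{m}), define the finite quantities
\[
\Omega(s):=\int_0^\infty(g\bg)(\kappa s/\tau)\,db,\qquad
\Gamma(s,R):=\int_{\{\tau>\kappa R\}}\bg(\kappa s/\tau)\,db.
\]
Throughout the proof $t>0$, $\rho\ge0$ and $R:=t+\rho\le T$.

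\emph{Step 1: the linear part.} We show that, for a suitable $\kappa$ and some $C_0=C_0(N,\theta)$,
\begin{align}
[S(t)\phi]_\rho+\e_0\Omega(s)&\le m(\kappa s)+2\Gamma(s,R)&&\text{if }0<s\le R,\label{L1}\\
[S(t)\phi]_\rho+\e_0\Omega(s)&\le m(\kappa s)+C_0at&&\text{if }0<s\le2t.\label{L2}
\end{align}
Let $b_0$ be the length of the interval $\{b:\tau(b)>\kappa R\}$. From $\phi\prec\psi$ we get $\|(\phi-b_0)_+\|_{\rm ul}\le\int(\psi-b_0)_+=\omega\int_{b_0}^\infty\tau^ddb$. By Lemma~\ref{avg},
\[
[S(t)\phi]_\rho\le b_0+C\int_{b_0}^\infty(\tau/R)^ddb\le b_0+\frac12\int_{b_0}^\infty g(\kappa s/\tau)\,db.
\]
The last step holds for small $\kappa$, because $g(\kappa s/\tau)\ge c_0(\tau/\kappa R)^d$ when $\tau\le\kappa R$. This fixes $\kappa$. Moreover,
\[
b_0=\int_0^{b_0}g(\kappa s/\tau)\,db+\Gamma(s,R),\qquad
\e_0\Omega(s)\le\Gamma(s,R)+\frac12\int_{b_0}^\infty g(\kappa s/\tau)\,db.
\]
Adding these relations gives (\ref{L1}).

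Next, split $S(t)\phi(x)=\int G(y,t)\phi(x-y)\,dy$ at $|y|=1$. The inner part is at most $m(t)$, since $\phi\prec\psi$. The outer part is at most $C_0at$, since $G(y,t)\le Ct|y|^{-N-\theta}$. If $s\le2t$, then $m(t)\le m(2\kappa s)\le m(\kappa s)-\e_0\Omega(s)$ by Lemma~\ref{kernel}~(iii). This proves (\ref{L2}).

Write the iterates as $u_n=S(t)\phi+w_n$. We prove by induction that, for all admissible $t$ and $\rho$,
\begin{equation}\label{ind}
C_0at+[w_n(t)]_\rho\le\e_0\{z(R)+\Omega(R)\}.
\end{equation}
For $n=0$ this follows from (\ref{z}) if $\Lambda$ is large. Assume (\ref{ind}) for some $n$.

\emph{Step 2: the source term.} Put $y:=[u_n(t)]_\rho$. We claim that
\begin{equation}\label{source}
f(y)\le H(R):=f(V(R))+\frac{C\,\Gamma(R,R)}{\Lambda R}.
\end{equation}
For $t\le s\le R$ we have $[w_n(t)]_\rho\le[w_n(t)]_{s-t}$. Hence (\ref{ind}), (\ref{L1}) and (\ref{L2}) give
\begin{align}
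y&\le m(\kappa s)+\tfrac12z(s)+2\Gamma(s,R)&&\text{for }t\le s\le R,\label{y1}\\
y&\le V(s)&&\text{for }t\le s\le\min\{2t,R\}.\label{y2}
\end{align}
If $y\le V(R)$, then (\ref{source}) is clear. Otherwise let $s$ be the infimum of the points of $[t,R]$ at which $V<y$. By (\ref{y2}) we have $s\ge2t$. Thus $V\ge y$ on $[s/2,s]$, and (\ref{z}) gives $z(s)\ge c\Lambda sf(y)$. Also $V(s)=y$, so (\ref{y1}) and Lemma~\ref{kernel}~(ii) give
\[
z(s)\le4\Gamma(s,R)\le C(s/R)\Gamma(R,R).
\]
Together these two bounds on $z(s)$ prove (\ref{source}).

\emph{Step 3: the Duhamel term.} By Lemma~\ref{avg},
\[
[w_{n+1}(t)]_\rho\le C\int_0^t[f(u_n(t'))]_{R-t'}\,dt'.
\]
If $t'\ge R/2$, the integrand is at most $f([u_n(t')]_0)\le H(t')$. If $t'<R/2$, then by Lemma~\ref{avg} and (\ref{source}) it is at most $CR^{-d}\int_{t'}^RH(s)(s-t')^{d-1}ds$. Integrating in $t'$, we obtain
\[
C_0at+[w_{n+1}(t)]_\rho\le C\int_0^R(s/R)^d\{H(s)+a\}\,ds.
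\]
By Fubini's theorem and Lemma~\ref{kernel}~(i),
\[
\int_0^R\Big(\frac sR\Big)^d\Gamma(s,s)\frac{ds}s\le\frac1d\int_0^\infty\min\Big\{1,\frac\tau{\kappa R}\Big\}^d\,\bg\Big(\frac{\kappa R}\tau\Big)db\le C\Omega(R).
\]
With (\ref{z}) this yields $C_0at+[w_{n+1}(t)]_\rho\le C\Lambda^{-1}\{z(R)+\Omega(R)\}$. A large $\Lambda$ closes the induction. The lemma follows from (\ref{y2}) with $\rho=0$ and $s=t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}~(i)]
We may assume that $f$ and $\psi$ are unbounded. Let $\lambda_1:=2\Lambda/\kappa$ and $z(s):=v_{\lambda_1}(\kappa s)-m(\kappa s)$. Then $z(s)=2\Lambda\int_0^s(r/s)^df(V(r))\,dr$. Since $f(V(r))\to\infty$ as $r\to0$, (\ref{z}) holds for small $T$.
\end{proof}

\subsection{Existence under the condition on $\tQ$}
\begin{proposition}\label{ex1}
Let $0<\theta\le2$. There is $c_*=c_*(N,\theta)>0$ with the following property. Let $J$ be normalized, $A\ge0$, $\e>0$ and $\tQ\e^{1/d}\le c_*$. Suppose that
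\begin{equation}\label{weak}
\int_E\phi\le|E|\,J^{-1}(A+\e/|E|)
\end{equation}
for every subset $E$ of a unit ball with $|E|>0$. Then (\ref{P}) is solvable for $\phi$. If $e_J(\phi)<\e$, then (\ref{weak}) holds for some $A$.
\end{proposition}
\begin{proof}
The last assertion follows from Jensen's inequality. We may assume that $f$ is unbounded. Put $U:=J^{-1}$ and $\Phi_n(\sigma):=\sigma\min\{n,U(A+\e/\sigma)\}$. The function $\Phi_n$ is concave and nondecreasing, and $\Phi_n(0+)=0$. Thus $\psi_n(x):=\Phi_n'(\omega|x|^N)$ is a profile and $\min\{\phi,n\}\prec\psi_n$.

Let $\sigma(b):=|\{G(\cdot,t)>b\}|$, so that $\int_0^{G(0,t)}\sigma(b)\,db=1$. By the concavity of $U$,
\[
m_n(t):=[S(t)\psi_n](0)=\int_0^{G(0,t)}\Phi_n(\sigma(b))\,db\le U(A+\e G(0,t)).
\]
Let $k:=2\e K(0)\kappa^{-d}$. Then $m_n(\kappa s)\le U(ks^{-d})$ for small $s$, uniformly in $n$. Put
\[
h(s):=U(2ks^{-d}),\qquad z(s):=h(s)-U(ks^{-d})\ge\frac{ks^{-d}}{j(h(s))}.
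\]
Then $m_n(\kappa s)+z(s)\le h(s)$. The substitution $u=h(r)$ gives, as $s\to0$,
\[
\int_0^s\Big(\frac rs\Big)^df(h(r))\,dr=\frac{(2k)^\gamma}{d\,s^d}\int_{h(s)}^\infty\frac{fj}{J^{\gamma+1}}\,du\le C\e^{1/d}(\tQ+o(1))\,z(s).
\]
If $c_*$ is small, this is at most $z(s)/(2\Lambda)$ for small $s$. Also $f(h(s))\ge\|\phi\|_{\rm ul}$ for small $s$. So (\ref{z}) holds with $T$ independent of $n$. Lemma~\ref{upper} and (\ref{semi}) give $u_\phi(t)\le h(t)$ for $0<t\le T$.
\end{proof}

\subsection{The fractional case}
\begin{proposition}\label{ex2}
Let $0<\theta<2$. There is $c_*=c_*(N,\theta)>0$ with the following property. If $J$ is normalized, $Q<M$, $e_J(\phi)<\e$ and $M\e^{1/d}\le c_*$, then (\ref{P}) is solvable for $\phi$.
\end{proposition}
\begin{proof}
\emph{Step 1: a more convex function equivalent to $J$.} Choose $a>0$ such that $\ell(h)+\int_h^{h^+}\ell\,dP/P\le M$ for $h\ge a$. Define $u^\sharp$ and $u^\flat$ by $P(u^\sharp)=2P(u)$ and $P(u^\flat)=P(u)/2$. The map $u\mapsto u^\sharp$ preserves the measure $dP/P$, so for $h\ge a$
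\[
\int_h^{h^+}\ell(s^\sharp)\frac{dP(s)}{P(s)}\le M+M\log2\le2M.
\]
Put
\[
\tj(u):=j(u)+\frac1M\int_a^{\max\{a,u\}}j(s)\ell(s^\sharp)\frac{dP(s)}{P(s)},\qquad\tJ(u):=\int_0^u\tj(s)\,ds.
\]
Lemma~\ref{block} gives $j\le\tj\le9j$. If $h^\flat\ge a$, then $\ell(s^\sharp)\ge2^{-\gamma}\ell(h)$ for $s\in[h^\flat,h]$. Since $\ell(h)\le M$, it follows that
\begin{equation}\label{gap}
\tj(h)-\tj(h^\flat)\ge j(h)-j(h^\flat)+\frac{\log2}{2^\gamma}\,\frac{\ell(h)}M\,j(h^\flat)\ge c\,\frac{\ell(h)}M\,\tj(h).
\end{equation}

\emph{Step 2: the supersolution.} Choose $A$ with $\|(\tJ(\phi)+1-\tJ(A))_+\|_{\rm ul}\le9\e$. Then choose $A_1\ge\max\{a,A\}$ with $\tJ(A_1)-\tJ(A)\ge18\e/\omega$, and $A_2$ with $P(A_2)=4P(A_1)$. Let $c_1:=1+f(A_2)\tj(A_2)$, $T:=1/c_1$ and
\[
W(t):=S(t)\tJ(\phi)+c_1t,\qquad\bu:=\tJ^{-1}(W).
\]
We show that $u_\phi\le\bu$ for $0<t<T$. The same constants serve for all truncations of $\phi$, so by (\ref{semi}) we may assume that $\phi$ is bounded.

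Then $W$ is smooth with bounded derivatives for $t_0\le t\le T$, for each $t_0>0$. For smooth $U$, the singular integral formula for $(-\Delta)^{\theta/2}$ gives
\begin{multline*}
\big(\partial_t+(-\Delta)^{\theta/2}\big)U(W)(x)=c_1U'(W(x))\\
+C_{N,\theta}\int_{\RN}\frac{U(W(x))-U(W(y))-U'(W(x))(W(x)-W(y))}{|x-y|^{N+\theta}}\,dy.
\end{multline*}
The integrand is nonnegative if $U$ is concave. We apply Duhamel's formula on $[t_0,t]$, taking for $U$ mollifications of $\tJ^{-1}$ from the right. Their derivatives at $W$ converge to $1/\tj(\bu)$. We then use Fatou's lemma and Jensen's inequality $\bu(t_0)\ge S(t_0)\phi$, and let $t_0\to0$. The result is
\begin{equation}\label{duh}
\bu(t)\ge S(t)\phi+\int_0^tS(t-s)\Big[\frac{c_1}{\tj(\bu(s))}+D(s)\Big]ds,
\end{equation}
where, with $h:=\bu(x,t)$,
\[
D(x,t):=C_{N,\theta}\int_{\RN}\int_{\bu(y,t)}^h\Big(1-\frac{\tj(b)}{\tj(h)}\Big)db\,\frac{dy}{|x-y|^{N+\theta}}.
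\]
The inner integral is nonnegative for every $y$.

\emph{Step 3: a lower bound for $D$.} Fix $x$ and $t<T$. If $h\le A_2$, then $c_1/\tj(h)\ge f(h)$. Let $h>A_2$, and let $\mu(b)$ be the measure of $\{y:|y-x|<1,\ \bu(y,t)>b\}$. Since $S(t)$ is a contraction on $\Lul$,
\[
\int_A^\infty\tj(b)\mu(b)\,db\le\|(W(t)-\tJ(A))_+\|_{\rm ul}\le9\e.
\]
In particular $\mu(b)\le\omega/2$ for $b\ge A_1$. For such $b$, comparison with the annulus $\{\mu(b)<\omega|x-y|^N<\omega\}$ shows that
\[
\int_{\{\bu(y,t)\le b\}}|x-y|^{-N-\theta}dy\ge c\mu(b)^{-1/d}.
\]
By Fubini's theorem and (\ref{gap}),
\[
D(x,t)\ge c\,\frac{\ell(h)}M\int_{A_1}^{h^\flat}\mu(b)^{-1/d}db.
\]
H\"older's inequality gives
\[
\frac{P(h)}4\le\int_{A_1}^{h^\flat}j^{\frac1{d+1}}db\le(9\e)^{\frac1{d+1}}\Big(\int_{A_1}^{h^\flat}\mu^{-1/d}db\Big)^{\frac d{d+1}}.
\]
Hence $D(x,t)\ge c\,\ell(h)P(h)^\gamma/(M\e^{1/d})\ge f(h)$ if $c_*$ is small. Now (\ref{duh}) gives $\bu\ge\calF[\bu]$, and so $u_\phi\le\bu$.
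\end{proof}

\section{Nonexistence}
\subsection{A lower bound by the scalar equation}
For $s>0$ let $\beta(s)$ be the largest number $2^k$, $k\in\mathbb Z$, not exceeding $s$. Let $\alpha(s):=\beta(s)+s/2$. The jumps of $\alpha$ give the solution time to spread from one dyadic ball to the next.

\begin{lemma}\label{lower}
There is $\lambda_0=\lambda_0(N,\theta)>0$ such that, with $L:=2L_0$, every profile $\psi$ satisfies
\[
u_\psi(x,\alpha(s))\ge v_{\lambda_0}(Ls)\quad\text{for all }s>0\text{ and }x\in B_{\beta(s)}.
\]
\end{lemma}
\begin{proof}
We first check that
\begin{equation}\label{spread}
S(\alpha(s)-\alpha(r))\chi_{B_{\beta(r)}}\ge c(r/s)^d\quad\text{on }B_{\beta(s)},\qquad0<r<s.
\end{equation}
Put $t:=\alpha(s)-\alpha(r)$. If $\beta(r)=\beta(s)$, then $t\le\beta(s)$. Each point of $B_{\beta(s)}$ then lies in a translate of $B_t$ contained in $B_{\beta(s)}$, so the left side is at least $\omega K(2)$. If $\beta(r)<\beta(s)$, then $\beta(s)/2\le t\le2\beta(s)$. In this case $G(x-y,t)\ge cs^{-d}$ for $x,y\in B_{\beta(s)}$, and (\ref{spread}) follows again.

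Let $u_n$ and $v_n$ be the iterates for (\ref{P}) and (\ref{V}), with $v_0=m$. By Lemma~\ref{kernel}~(iv) and $\beta(s)\le\alpha(s)\le2s$, we have $u_0(\alpha(s))\ge m(Ls)$ on $B_{\beta(s)}$. Suppose that $u_n(\alpha(r))\ge v_n(Lr)$ on $B_{\beta(r)}$ for all $r$. In the Duhamel integral keep only the times $\alpha(r)$, $0<r<s$. The function $\alpha$ is increasing and piecewise affine with slope $1/2$. So (\ref{spread}) gives, on $B_{\beta(s)}$,
\[
u_{n+1}(\alpha(s))\ge m(Ls)+\frac c2\int_0^s(r/s)^df(v_n(Lr))\,dr=v_{n+1}(Ls),
\]
provided that $\lambda_0:=c/(2L)$. Let $n\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}~(ii)]
The hypothesis means that $v_{\lambda_0}\equiv\infty$. Lemma~\ref{lower} and (\ref{semi}) then give $u_\psi\equiv\infty$.
\end{proof}

We record a consequence which is classical for convex $f$ (see \cite{FI18,FHIL24}). If $f>0$ on $(0,\infty)$ and (\ref{P}) is solvable for a profile $\psi\not\equiv0$, then
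\begin{equation}\label{nec}
F(m(t))\ge2^{-d-1}\lambda_0t\quad\text{for small }t>0.
\end{equation}
Indeed, on $[t/2,t]$ the function $y(s):=m(t)+2^{-d}\lambda_0\int_{t/2}^sf(v_{\lambda_0})$ satisfies $y\le v_{\lambda_0}<\infty$. Hence $y'\ge2^{-d}\lambda_0f(y)$, and integration gives (\ref{nec}).

\subsection{Small initial functions with large solutions}
\begin{lemma}\label{ignite}
There is $C_*=C_*(N,\theta)$ with the following property. Let $J$ be normalized, $\e>0$ and $Q\e^{1/d}>C_*$. For every $n\ge1$ there is a bounded profile $\psi$, supported in $\{|x|\le1/n\}$, such that
\[
\int_{\RN}J(\psi)\,dx\le3\omega\e\qquad\text{and}\qquad v_{\lambda_0}\ge n\ \text{ on }(0,\infty).
\]
\end{lemma}
\begin{proof}
Write $\lambda:=\lambda_0$ and $v:=v_{\lambda_0}$. For large $h$ put
\[
\psi_h:=\int_0^h\chi_{B_{\tau(b)}}db,\qquad\tau(b):=\Big(\frac\e{P(h)}\Big)^{1/d}j(b)^{-\frac1{d+1}}.
\]
The support of $\psi_h$ shrinks to the origin as $h\to\infty$, and
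\[
\int J(\psi_h)\,dx=\omega\int_0^hj\tau^d\,db=\omega\e,\qquad\int_0^h\frac{db}{\tau(b)}=\e^{-1/d}P(h)^\gamma.
\]
By (\ref{m}) and Lemma~\ref{kernel}~(i), there is $C_1=C_1(N,\theta)$ such that
\begin{equation}\label{loss}
[S(t)\psi_h](0)\ge h-\frac{\lambda Dt}{2(d+1)},\qquad\text{where }D:=kP(h)^\gamma,\quad k:=C_1\e^{-1/d}.
\end{equation}
We take $C_*:=C_1C_2$ with $C_2=C_2(N,\theta)$ large, so that $Q>C_2k$.

\emph{Case (1): $\ell(h)>k$ for arbitrarily large $h$.} Take such an $h$ and let $\psi:=\psi_h$. Since $f(h)>D$, there is $h_1\in(h-1,h)$ with $f(h_1)\ge D$. We have $v>h_1$ near $t=0$. If $t_1$ were the first time with $v(t_1)=h_1$, then (\ref{V}) and (\ref{loss}) would give $v(t_1)>h$. Hence $v>h-1$ on $(0,\infty)$.

\emph{Case (2): $\ell\le k$ for all large arguments.} There are arbitrarily large $h$, and $H\in(h,h^+)$, with
\begin{equation}\label{big}
\int_h^H\ell\,\frac{dP}P>(C_2-1)k.
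\end{equation}
Let $\psi:=\psi_h+(H-h)\chi_{B_\sigma}$, where $j(h)(H-h)\sigma^d=\e$. Since $j\le2j(h)$ on $[0,H]$, we have $\int J(\psi)\le3\omega\e$. By (\ref{big}), $P(H)\ge2P(h)$. Hence $j(h)(H-h)\ge\frac12j(h)^{1/\gamma}P(h)$, and $\sigma\to0$ as $h\to\infty$.

Put $H_1:=h+c_0(H-h)$ and $h_1:=\inf\{u\ge h:f(u)\ge D\}\le\infty$. The range $u<h_1$ contributes at most $DP(h)^{-\gamma}=k$ to (\ref{big}). Since $P(H)\le(2/c_0)P(H_1)$, the range $u>H_1$ contributes at most $k\log(2/c_0)$. On $(h,H]$ we have $P(u)\ge j(h)^{1/(d+1)}(u-h)$ and $P'(u)\le2j(h)^{1/(d+1)}$. Therefore, for large $C_2$, we get $h_1<H_1$ and
\begin{equation}\label{big2}
\frac{C_2k}2\le\int_{h_1}^{H_1}\ell\,\frac{dP}P\le2j(h)^{-1/d}I,\qquad I:=\int_{h_1}^{H_1}\frac{f(u)\,du}{(u-h)^{\gamma+1}}.
\end{equation}

We claim that $v>h_1$ on $(0,\infty)$. This is true near $t=0$. Suppose that $t_1$ is the first time with $v(t_1)=h_1$. On $(0,t_1]$ we have $f(v)\ge D$, so half of the integral term in (\ref{V}) compensates for the loss in (\ref{loss}). Thus
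\[
v(t)\ge h+c_0(H-h)\min\{1,(\sigma/t)^d\}+\frac\lambda2\int_0^t(s/t)^df(v(s))\,ds\quad\text{for }0<t\le t_1.
\]
In particular $t_1>\sigma$. On $[\sigma,t_1]$ let
\[
M(t):=c_0(H-h)\sigma^d+\frac\lambda2\int_\sigma^ts^df(v(s))\,ds,\qquad y(t):=t^{-d}M(t).
\]
Then $h+y\le v$, $h+y(\sigma)=H_1$, $h+y(t_1)\le h_1$ and $-y'\le(d/t)y$. Consequently
\[
I\le-\int_\sigma^{t_1}\frac{f(h+y)}{y^{\gamma+1}}\,y'\,dt
\le d\int_\sigma^{t_1}\frac{t^df(v)}{M^\gamma}\,dt
=\frac{2d}\lambda\int_\sigma^{t_1}\frac{M'}{M^\gamma}\,dt
\le C\Big(\frac{j(h)}\e\Big)^{1/d}.
\]
This contradicts (\ref{big2}) if $C_2$ is large. Hence $v>h_1\ge h$ on $(0,\infty)$. In both cases a sufficiently large $h$ gives the conclusion.
\end{proof}

\begin{proposition}\label{non}
Let $0<\theta\le2$ and assume (\ref{J}). If $Q>0$, there is $\phi$ with $J(\phi)\in\Lul$ and $u_\phi\equiv\infty$. If $Q=\infty$, there is a compactly supported profile $\phi$ with $J(\phi)-J(0)\in L^1(\RN)$ and $u_\phi\equiv\infty$.
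\end{proposition}
\begin{proof}
Let $Q\e^{1/d}>C_*$, and apply Lemma~\ref{ignite} to $J_0$. Round $\psi$ up to a profile $\psi'$ with finitely many values, supported in $B:=\{|x|\le1/n\}$, such that $\int J_0(\psi')\le4\omega\e$. Each value $b$ of $\psi'$ is a convex combination of two numbers $b',b''\ge0$ such that the same combination of $J(b')$ and $J(b'')$ is at most $\hJ(b)+1$. Split $B\cap\{\psi'=b\}$ in the corresponding proportions, and assign the values $b'$ and $b''$ to the two parts.

Let $\psi_{\e,n}$ be the symmetric decreasing rearrangement of the resulting function. We have $\int_{B_\tau}\psi_{\e,n}\ge\int_{B_\tau}\psi'$ for all $\tau$. Indeed, as functions of $|B_\tau|$ the left side is concave and nondecreasing, the right side is piecewise affine, and the inequality holds at the corners. By (\ref{mono}) and Lemma~\ref{lower}, for all large $n$,
\[
\int_{\RN}\{J(\psi_{\e,n})-J(0)\}\,dx\le5\omega\e,\qquad u_{\psi_{\e,n}}(\alpha(s))\ge n\ \text{ on }B_{\beta(s)}\text{ for all }s>0.
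\]

If $Q=\infty$, take $\phi:=\sup_i\psi_{2^{-i},n_i}$ with sufficiently large $n_i\to\infty$. Then $J(\phi)-J(0)\in L^1(\RN)$, and $u_\phi\equiv\infty$ by (\ref{semi}).

If $Q>0$, fix an admissible $\e$ and a unit vector $e_1$. Take $\phi:=\sum_i\psi_{\e,n_i}(\cdot-4ie_1)$ with large $n_i\ge\exp(i^3)$. Then $J(\phi)\in\Lul$, and $u_\phi(\alpha(s))\ge n_i$ on $4ie_1+B_{\beta(s)}$. Since $G$ decays no faster than a Gaussian, (\ref{semi}) gives $u_\phi\equiv\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
The ``only if'' parts follow from Proposition~\ref{non}, and (iii) follows from Lemma~\ref{QQ}. For the ``if'' parts we pass to $J_0$. In (i) we have $Q=0$ and $e_{J_0}(\phi)<\infty$. In (ii) we have $Q<\infty$ and $e_{J_0}(\phi)=0$. In both cases Proposition~\ref{ex2} applies if $\theta<2$. If $\theta=2$, we use Lemma~\ref{QQ} and Proposition~\ref{ex1}.
\end{proof}

\section{Critical cases}
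In this section constants may also depend on $f$ and $r$.

\subsection{The integrability condition on $F(\phi)^{-r}$}
\begin{proof}[Proof of Corollary~\ref{B}]
Let $J:=F^{-r}$, so that $J'=rF^{-r-1}/f$. Note that $F$ is convex.

(i) Condition (\ref{R}) holds with $\delta=1/r$, so Theorem~\ref{A} gives the equivalence. If $J$ is convex for large $u$, then for large $u$ it differs from a normalized function by a constant. Moreover,
\[
J'(h)\int_h^\infty\frac{fJ'}{J^{\gamma+1}}du\le\int_h^\infty\frac{f(J')^2}{J^{\gamma+1}}du=\frac{r^2}{r/d-1}F(h)^{r/d-1}\to0\quad\text{as }h\to\infty.
\]
Hence Proposition~\ref{ex1} applies.

(ii) Let $r=d$ and $I(h):=\int_h^\infty F^d\,du$. Then $fJ'J^{-\gamma-1}=d\,F^d$, and (\ref{H}) says that $J'I$ is bounded for large $h$. We always have $I\ge fF^{d+1}/(d+1)$, that is, $J'I\ge d/(d+1)$. So under (\ref{H}) the normalized function $J_1(u):=\int_0^uds/I(\max\{s,1\})$ satisfies $J_1'\asymp J'$ and $J_1\asymp J$ for large $u$. Its $\tQ$ is finite, and $e_{J_1}(\phi)=0$ whenever $J(\phi)\in\cLul$. Proposition~\ref{ex1} gives $\mathcal E(J)$.

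Conversely, let $f'F\ge\eta$ for large $u$, where $0<\eta<1$. Then $F^{1-\eta}$ is convex for large $u$, so (\ref{R}) holds. Suppose that $\mathcal E(J)$ holds. Then (\ref{J}) holds and $\tQ<\infty$. Let $M>\tQ$. By (\ref{point}) we have $f\le\gamma M\hJ^\gamma/j$ for large $u$, and integration of $1/f$ gives
\begin{equation}\label{JJ}
\hJ\le J\le C_3\hJ\quad\text{for large }u,\qquad C_3:=(\gamma M/d)^d.
\end{equation}
This forces $M\ge d/\gamma$. Thus $\tQ>0$, and $E(J)$ fails. Next, by Fubini's theorem and $\hJ\le J$,
\[
\gamma\int_h^\infty\frac{fj}{\hJ^{\gamma+1}}du=\frac{f(h)}{\hJ(h)^\gamma}+\int_h^\infty\frac{df}{\hJ^\gamma}\ge\gamma\int_h^\infty\frac{fJ'}{J^{\gamma+1}}du=\gamma d\,I(h).
\]
So $jI$ is bounded for large $h$. For large $h$ choose $h_0<h$ with $J(h_0)=J(h)/(2C_3)$. By (\ref{JJ}) we have $j(h)(h-h_0)\ge J(h)/(2C_3)$, while $h-h_0\le f(h)F(h_0)\le Cf(h)F(h)$. Hence $j\ge cJ'$, and (\ref{H}) follows.

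If $q$ exists, put $k:=f\circ F^{-1}$. Then $sk'(s)/k(s)\to-q$ as $s\to0$. With $s=F(h)$, the quotient in (\ref{H}) equals $\int_0^1\sigma^dk(\sigma s)k(s)^{-1}d\sigma$. It stays bounded if $q<1+d$, and it tends to infinity by Fatou's lemma if $q\ge1+d$.

(iii) We truncate the initial function used in \cite{FI18,GM}. Let $\theta<\nu<N/r$ and $\psi(x):=F^{-1}(\min\{|x|^\nu,\eta\})$ with $\eta>0$ small. Then $J(\psi)\in\cLul$. If $\psi\notin L^1_{\rm loc}$, there is nothing to prove. Otherwise, Jensen's inequality for the convex decreasing function $F^{-1}$ gives
\[
F(m(t))\le\int_{\RN}G(x,t)\min\{|x|^\nu,\eta\}\,dx\le Ct\int_{\RN}\frac{\min\{|x|^\nu,\eta\}}{|x|^{N+\theta}}\,dx=C_\nu\,\eta^{1-\theta/\nu}t.
\]
For small $\eta$ this violates (\ref{nec}).
\end{proof}

\subsection{Dilation-critical singularities}
\begin{proof}[Proof of Theorem~\ref{D}]
If the integral is finite, then $E(u)$ holds, so (\ref{P}) is solvable for every profile. Assume that it is infinite.

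\emph{Step 1: there is a normalized $J$ with (\ref{R}), $j(\infty)=\infty$ and $0<\tQ<\infty$.} Let $\delta:=1/(2d)$. Consider functions $U\in C^1[0,\infty)$ such that $U(y)=y$ on $[0,1]$, $U'$ is nonincreasing, and $y^{1+\delta}U'(y)$ is nondecreasing. Put
\[
Q_U(y):=\frac1{U'(y)}\int_y^\infty f(U(s))s^{-\gamma-1}ds.
\]
If $U$ is unbounded, then $J:=U^{-1}$ is normalized, satisfies (\ref{R}), and has $\tQ=\limsup_{y\to\infty}Q_U(y)$. If $U$ is bounded, then
\begin{equation}\label{QU}
Q_U(y)\le f(U(\infty))\,y^{-\delta}\quad\text{for }y\ge1.
\end{equation}

We construct $U_n$ and $y_n\ge1$ such that, on $[y_n,\infty)$, the function $y^{1+\delta}U_n'$ is constant and $Q_{U_n}<1$. Start with $U_1':=\min\{1,y^{-1-\delta}\}$ and a large $y_1$. Given $U_n$, $y_n$ and $Y\ge y_n$, let $U^Y:=U_n$ on $[0,y_n]$ and
\[
(U^Y)'(y):=U_n'(y_n)\min\{1,(Y/y)^{1+\delta}\}\quad\text{for }y\ge y_n.
\]
The function $Q_{U^Y}(y)$ is continuous in $(y,Y)$. By (\ref{QU}) it tends to $0$ as $y\to\infty$, locally uniformly in $Y$. Hence $\sup_{y\ge y_n}Q_{U^Y}(y)$ is continuous in $Y$. It is less than $1$ for $Y=y_n$. It tends to infinity with $Y$, because the integral in the theorem diverges.

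Choose $Y$ such that this supremum equals $1$, and let $U_{n+1}:=U^Y$. Then choose $y_{n+1}\ge Y+1$ so large that:
\begin{itemize}
\item $Q_{U_{n+1}}<1$ on $[y_{n+1},\infty)$ and $U_{n+1}'(y_{n+1})\le\frac12U_{n+1}'(y_n)$;
\item for some $y\in[y_n,y_{n+1}]$, the range $s\le y_{n+1}$ contributes at least $1/2$ to $Q_{U_{n+1}}(y)$.
\end{itemize}
Define $U:=U_n$ on $[0,y_n]$ for all $n$. Then $U'\to0$ and $\limsup Q_U\ge1/2$. For $y\in[y_n,y_{n+1}]$ we have $Q_U(y)\le1+\sum_{i>n}U'(y_i)/U'(y_{n+1})\le3$. By (\ref{QU}), $U$ is unbounded. Thus $J:=U^{-1}$ is as required.

\emph{Step 2: the profile.} The function $\Phi(\sigma):=\sigma U(1/\sigma)$ is concave and nondecreasing, and $\Phi(0+)=0$. The profiles $\psi^\e(x):=\Phi'(\omega|x|^N/\e)$ are dilations of one another and increase with $\e$. They satisfy
\[
\int_{B_\tau}\psi^\e=|B_\tau|\,J^{-1}(\e/|B_\tau|).
\]
By Proposition~\ref{ex1}, (\ref{P}) is solvable for $\psi^\e$ if $\e$ is small.

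By Lemma~\ref{QQ} we have $Q>0$. So if $\e$ is large, Lemma~\ref{ignite} provides profiles $\psi_n$ with $\int J(\psi_n)\le\e$ and $v_{\lambda_0}\ge n$. Jensen's inequality gives $\int_{B_\tau}\psi_n\le\int_{B_\tau}\psi^\e$ for all $\tau$. By (\ref{mono}), $v_{\lambda_0}\equiv\infty$ for $\psi^\e$, and (\ref{P}) is not solvable by Theorem~\ref{C}~(ii). Hence the threshold value $\e_*$ lies in $(0,\infty)$, and $\psi^{\e_*}$ is a dilation-critical singularity.
\end{proof}

\subsection{A counterexample for the Laplacian}
\begin{proposition}\label{counter}
Let $\theta=2$. There are convex $f$ and $J$ satisfying (\ref{F0}) and (\ref{J}) such that $Q<\infty$ and $\mathcal E(J)$ fails.
\end{proposition}
\begin{proof}
Let $P(u):=u$ on $[0,1]$, and extend $P$ continuously by $P'=a_nP$ on $[n,n+1)$, where $1\le a_1\le a_2\le\cdots$. Put $J(u):=\int_0^u(P')^{d+1}$ and $f:=P^\gamma$. Then $\ell\equiv1$. For $1\le h\le u<h^+$ we have $P(u)/P(h)\le P'(u)/P'(h)\le2$. Hence $Q\le1+\log2$.

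We choose the $a_n$ inductively. The value $J(n)$ depends only on $a_1,\dots,a_{n-1}$. Choose $\tau_n\in(0,1)$ with $J(n)\tau_n^d\le2^{-n}$. Since $\theta=2$, we have $\bg(\sigma)=o(\sigma)$ as $\sigma\to0$. So there is $t_n\in(0,1/n)$ with $n\bg(t_n/\tau_n)\le t_n/n$. Finally choose $a_n\ge n/t_n$, with $a_n\ge a_{n-1}$ if $n\ge2$.

The profile $\psi:=\sup_nn\chi_{B_{\tau_n}}$ satisfies $J(\psi)\in L^1(\RN)$ and $m(t_n)\ge n-t_n/n$. Since $f\ge1$ on $[1,\infty)$ and $F(n)\le1/a_n$, we obtain $F(m(t_n))\le2t_n/n$ for $n\ge2$. This violates (\ref{nec}).
\end{proof}

\section{Summary and an open problem}
For $0<\theta<2$, Theorem~\ref{A} decides both $E(J)$ and $\mathcal E(J)$ for all nonnegative continuous nondecreasing $f$ and $J$. For $\theta=2$ it does so for all such $f$, provided that $J$ satisfies (\ref{R}). Theorems~\ref{C} and~\ref{D} hold for all $0<\theta\le2$ under (\ref{F0}) alone.

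The Laplacian is different because the maximum of $S(t)\chi_{B_1}$ initially drops by an exponentially small amount, whereas it drops linearly in $t$ when $\theta<2$. Proposition~\ref{counter} shows that this changes the answer when (\ref{R}) fails. Theorem~\ref{C} still applies in that case, but we have not obtained a criterion in closed form.

\begin{problem}
Let $\theta=2$. Find an explicit necessary and sufficient condition for $\mathcal E(J)$ when $J$ does not satisfy (\ref{R}).
\end{problem}

\begin{thebibliography}{99}
\bibitem{BP85} P.~Baras and M.~Pierre, {\it Crit\`ere d'existence de solutions positives pour des \'equations semi-lin\'eaires non monotones}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire {\bf 2} (1985), 185--212.

\bibitem{CV12} P.~Constantin and V.~Vicol, {\it Nonlinear maximum principles for dissipative linear nonlocal operators and applications}, Geom. Funct. Anal. {\bf 22} (2012), 1289--1321.

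\bibitem{CC04} A.~C\'ordoba and D.~C\'ordoba, {\it A maximum principle applied to quasi-geostrophic equations}, Comm. Math. Phys. {\bf 249} (2004), 511--528.

\bibitem{FHIL23} Y.~Fujishima, K.~Hisa, K.~Ishige and R.~Laister, {\it Solvability of superlinear fractional parabolic equations}, J. Evol. Equ. {\bf 23} (2023), Paper No.~4.

\bibitem{FHIL24} Y.~Fujishima, K.~Hisa, K.~Ishige and R.~Laister, {\it Local solvability and dilation-critical singularities of supercritical fractional heat equations}, J. Math. Pures Appl. {\bf 186} (2024), 150--175; arXiv:2308.05240.

\bibitem{FHL} Y.~Fujishima, K.~Hisa and R.~Laister, {\it Well-posedness of heat equations with nonlinearities of arbitrarily rapid growth}, arXiv:2504.06104.

\bibitem{FI18} Y.~Fujishima and N.~Ioku, {\it Existence and nonexistence of solutions for the heat equation with a superlinear source term}, J. Math. Pures Appl. {\bf 118} (2018), 128--158.

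\bibitem{GM} T.~Giraudon and Y.~Miyamoto, {\it Fractional semilinear heat equations with singular and nondecaying initial data}, Rev. Mat. Complut. {\bf 35} (2022), 415--445; arXiv:2001.07875.

\bibitem{HI18} K.~Hisa and K.~Ishige, {\it Existence of solutions for a fractional semilinear parabolic equation with singular initial data}, Nonlinear Anal. {\bf 175} (2018), 108--132.

\bibitem{IIK25} N.~Ioku, K.~Ishige and T.~Kawakami, {\it Existence of solutions to a fractional semilinear heat equation in uniformly local weak Zygmund-type spaces}, Anal. PDE {\bf 18} (2025), 1477--1510.

\bibitem{LRSV16} R.~Laister, J.~C.~Robinson, M.~Sier\.z\c{e}ga and A.~Vidal-L\'opez, {\it A complete characterisation of local existence for semilinear heat equations in Lebesgue spaces}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire {\bf 33} (2016), 1519--1538.

\bibitem{LS21} R.~Laister and M.~Sier\.z\c{e}ga, {\it A blow-up dichotomy for semilinear fractional heat equations}, Math. Ann. {\bf 381} (2021), 75--90.

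\bibitem{L17} K.~Li, {\it A characteristic of local existence for nonlinear fractional heat equations in Lebesgue spaces}, Comput. Math. Appl. {\bf 73} (2017), 653--665.

\bibitem{MS21} Y.~Miyamoto and M.~Suzuki, {\it Thresholds on growth of nonlinearities and singularity of initial functions for semilinear heat equations}, arXiv:2104.14773.

\bibitem{MS24} Y.~Miyamoto and M.~Suzuki, {\it Solvability of the Cauchy problem for fractional semilinear parabolic equations in critical and doubly critical cases}, J. Evol. Equ. {\bf 24} (2024).

\bibitem{RS13} J.~C.~Robinson and M.~Sier\.z\c{e}ga, {\it Supersolutions for a class of semilinear heat equations}, Rev. Mat. Complut. {\bf 26} (2013), 341--360.

\bibitem{S75} S.~Sugitani, {\it On nonexistence of global solutions for some nonlinear integral equations}, Osaka J. Math. {\bf 12} (1975), 45--51.

\bibitem{W80} F.~B.~Weissler, {\it Local existence and nonexistence for semilinear parabolic equations in $L^p$}, Indiana Univ. Math. J. {\bf 29} (1980), 79--102.
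\end{thebibliography}
\end{document}
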